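\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Finiteness of attractors for three-dimensional star flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every star flow on a closed $3$-manifold has finitely many attractors. This implies Morales's dichotomy between finiteness of attractors and orbit-flip homoclinic orbits, and removes its second alternative.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Attractors describe where the orbits of a dynamical system end up, so one of the first questions about a system is whether it has finitely many. Palis \cite{pa} conjectured that a dense set of systems does.

A natural class in which to ask this question is that of star systems, for which no small $C^1$ perturbation has a nonhyperbolic closed orbit. Star diffeomorphisms satisfy Axiom A, by Aoki \cite{a} and Hayashi \cite{h}, and so do nonsingular star flows, by Gan and Wen \cite{gw}. Finiteness follows in both cases. With singularities Axiom A may fail, but Liao \cite{l2}, extending Pliss \cite{pl}, showed that the periodic attractors are still finite in number.

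For arbitrary attractors, finiteness was proved for generic star flows by Morales and Pacifico \cite{mp} in dimension three and by Pacifico, Yang and Yang \cite{pyy} in any dimension. Crovisier, Wang, Yang and Zhang \cite[Theorem 6.5]{cwyz} obtained it on an open and dense set of star flows. The result closest to ours is due to Morales \cite{m}: in dimension three, a star flow with infinitely many attractors must be a $C^1$ limit of vector fields having orbit-flip homoclinic orbits. We give a simpler proof of his theorem. Homoclinic orbits play no part in it, so it yields finiteness outright.

We keep the definitions of \cite{m}. Let $M$ be a closed Riemannian $3$-manifold and $X$ a $C^1$ vector field on $M$, with flow $X_t$. We call $X$ a {\em star flow} if all singularities and periodic orbits of all vector fields $C^1$ close to $X$ are hyperbolic. An {\em attractor} is a compact invariant set $A$ which is the omega-limit set of one of its points and satisfies
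$$
A=\bigcap_{t>0}X_t(U)
$$
for some neighborhood $U$ of $A$. An orbit homoclinic to a singularity with real eigenvalues $\lambda_2<0<\lambda_3<\lambda_1$ is {\em orbit-flip} if it lies in the strong unstable manifold corresponding to $\lambda_1$.

\begin{maintheorem}
Every star flow on a closed $3$-manifold has only finitely many attractors.
\end{maintheorem}

In particular the Main Theorem of \cite{m} holds, and always through its first alternative.

The plan of the proof is that of \cite{m}: apart from finitely many, the attractors are hyperbolic, they stay away from the singularities, and then they cannot accumulate at all. In \cite{m} the first and last steps rest on three results of \cite{gw}, among them the hyperbolicity of nonsingular compact invariant sets in the closure of the periodic orbits. The middle step separates cases according to the eigenvalues of the singularity. In one case it uses extended stable manifolds and the orbit-flip hypothesis to confine the attractors to a cusp.

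We need none of this. Our inputs are Liao's results on periodic orbits, the closing lemma with its ergodic version, and the unstable manifold theorem. The last two steps both come from one observation: a shortest path to a hyperbolic attractor meets an unstable surface at a right angle. We apply it first to paths from a singularity, where it reduces the problem to linear algebra, and then to paths from another attractor, where it gives a scalar differential inequality.

Several ingredients are borrowed. The first step follows Ma\~n\'e's argument for surface diffeomorphisms \cite{ma}. The idea of following unstable manifolds inside attractors that approach a singularity is Morales's \cite{m0}, \cite{m}. Passing domination to limit directions at a singularity is the method of Li, Gan and Wen \cite{lgw}, which goes back to Liao and which we use in dual form. The choice of a point with uniform forward contraction is due to Pliss \cite{pl}.

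\section{Proof}

\noindent
Fix a star flow $X$ on $M$. Convergence of vector fields is always in the $C^1$ topology. At a regular point $x$ let $N_x=X(x)^\perp$. The {\em linear Poincar\'e flow} $P_t:N\to N$ is $DX_t$ followed by orthogonal projection onto $N$. A {\em saddle} is a hyperbolic periodic orbit that is neither a sink nor a source.

We quote three classical results. The first is due to Liao \cite{l1}, \cite{l2}; see also Lemma 2.1 and Theorem 3.3 in the arXiv version of \cite{sgw}.

\begin{lemma}\label{liao}
There are a neighborhood $\mathcal U$ of $X$ and $\eta,T>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $O$ be a saddle of $Y\in\mathcal U$, with stable and unstable lines $N^s,N^u$ for the linear Poincar\'e flow $P^Y_t$. Then
$$
\|P^Y_t|_{N^s_x}\|\leq e^{-2\eta t}\,\|P^Y_t|_{N^u_x}\|\qquad(x\in O,\ t\geq T).
$$
The Lyapunov exponent of $N^s$ is at most $-\eta$, and that of $N^u$ is at least $\eta$.
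\item[(b)] The number of periodic sinks and sources of $Y$ is bounded over $Y\in\mathcal U$.
\end{enumerate}
\end{lemma}

Part (a) is often stated for periods at least $T$. For small $\mathcal U$ the remaining orbits are continuations of finitely many hyperbolic orbits of $X$, so a change of constants covers them.

The second consists of Pugh's closing lemma \cite{p} and Ma\~n\'e's ergodic closing lemma, proved for flows by Wen \cite[Theorem 3.9]{w}. We state the latter in its usual form for measures.

\begin{lemma}\label{closing}
If $x$ is a regular nonwandering point of $X$, there are $Y_k\to X$ and periodic orbits $O_k$ of $Y_k$ with $d(x,O_k)\to0$. If $\mu$ is an ergodic probability measure of $X$ giving no mass to the singularities, there are $Y_k\to X$ and periodic orbits $O_k$ of $Y_k$ whose invariant probability measures converge weakly to $\mu$.
\end{lemma}

The third is Doering's criterion \cite{d} together with the unstable manifold theorem \cite{hps}.

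\begin{lemma}\label{unstable}
Let $K$ be a compact invariant set without singularities. Suppose that over $K$ there is a continuous $P_t$-invariant splitting $N=N^s\oplus N^u$ into a uniformly contracted and a uniformly expanded line. Then $K$ is hyperbolic, and each of its points lies in a $C^1$ surface, its local weak unstable manifold. All points of this surface converge to $K$ in the past, and the surface is tangent to $N^u_y\oplus\mathbb RX(y)$ at each of its points $y\in K$.
\end{lemma}

We shall follow the normals to these surfaces. They evolve under the {\em adjoint flow} $Q_t:T_xM\to T_{X_t(x)}M$, defined by
$$
\langle Q_tv,DX_tu\rangle=\langle v,u\rangle\qquad(u,v\in T_xM).
$$
Unlike $P_t$, this flow is defined at the singularities too. By the variational equation,
\begin{equation}\label{rate}
\frac{d}{dt}\log\|Q_tv\|=-\theta\left(\frac{Q_tv}{\|Q_tv\|}\right),
\quad\mbox{ where }\quad\theta(u)=\langle\nabla_uX,u\rangle .
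\end{equation}
Since $DX_t$ preserves $X$, the flow $Q_t$ preserves $N$, on which it is the inverse adjoint of $P_t$. In particular, for an orthonormal basis $u,v$ of the plane $N_x$,
\begin{equation}\label{dual}
\|Q_tv\|=\|P_tu\|/|\det P_t(x)|.
\end{equation}

Call a pair $(v,w)$ of unit vectors at the same point {\em dominated} if the function $\rho(t)=\|Q_tv\|/\|Q_tw\|$ satisfies
$$
\rho(s+t)\geq e^{2\eta t}\rho(s)\qquad(s\in\mathbb R,\ t\geq T).
$$
Such vectors are linearly independent. The condition is preserved by sign changes, and by $Q_t$ followed by normalization. It is also closed: if $Y_k\to X$, a limit of dominated pairs for $Y_k$ is a dominated pair for $X$, even if it is based at a singularity.

Along a saddle of $Y\in\mathcal U$, take unit vectors $v\perp N^u$ and $w\perp N^s$, both orthogonal to $Y$. By Lemma \ref{liao}(a) and \eqref{dual} they form a dominated pair for $Y$. Over one period the adjoint flow divides $v$ by the stable multiplier and $w$ by the unstable one. Hence, with $\theta_Y$ defined from $Y$, the time averages along the saddle satisfy
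\begin{equation}\label{mean}
\operatorname{mean}\theta_Y(v)\leq-\eta,\qquad\operatorname{mean}\theta_Y(w)\geq\eta .
\end{equation}

For a nonzero subspace $V\subset T_xM$ put
$$
V^\pm=\big\{u\in V:\ \|Q_tu\|/\|Q_t|_V\|\to0\mbox{ as }t\to\pm\infty\big\}.
$$

\begin{lemma}\label{linear}
The sets $V^\pm$ are proper subspaces of $V$. If $V$ contains a dominated pair $(v,w)$, then $v\in V^-$ and $w\in V^+$. If $x$ is a singularity and $V$ is $Q_t$-invariant, then so is $V^-$.
\end{lemma}

\begin{proof}
They are clearly subspaces. They are proper because $\|Q_t|_V\|\leq\sum_i\|Q_te_i\|$ for an orthonormal basis $(e_i)$ of $V$. The second assertion holds because $\rho(t)\to0$ as $t\to-\infty$ and $\rho(t)\to\infty$ as $t\to\infty$. For the third, at a singularity we have $\|Q_tQ_su\|\leq\|Q_s\|\,\|Q_tu\|$.
\end{proof}

Thus a plane contains at most one dominated pair, up to signs. Let $D$ be the set of regular points $x$ for which $N_x$ contains one, and denote it by $(v_x,w_x)$. Then $D$ is invariant and closed in the set of regular points. By closedness and uniqueness, the lines $\mathbb Rv_x$ and $\mathbb Rw_x$ are continuous and $Q_t$-invariant on $D$. We obtain continuous functions
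$$
a(x)=\theta(v_x),\qquad b(x)=\theta(w_x)\qquad(x\in D).
$$

We also need a standard fact about attractors.

\begin{lemma}\label{trap}
Let $W$ be a neighborhood of an attractor $A$. If $Y_k\to X$ and $d(x_k,A)\to0$, then the positive $Y_k$-orbit of $x_k$ lies in $W$ for large $k$. Distinct attractors are disjoint.
\end{lemma}

\begin{proof}
We may take $W$ compact and contained in the neighborhood $U$ defining $A$. Suppose that, along a subsequence, the orbit first reaches $\partial W$ at a time $t_k$, at points converging to $y\in\partial W$. Since $A$ is compact and invariant, $t_k\to\infty$. So the negative $X$-orbit of $y$ stays in $U$, which gives $y\in A$, a contradiction. If an attractor $A'=\omega(z)$ meets $A$, apply this with $Y_k=X$ and with $x_k$ on the orbit of $z$. We get $A'\subset A$, and $A'=A$ by symmetry.
\end{proof}

We can now describe all but finitely many attractors.

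\begin{prop}\label{ordinary}
With finitely many exceptions, every attractor $A$ has these properties:
\begin{enumerate}
\item[(i)] $A\subset D$;
\item[(ii)] each point of $A$ lies in a $C^1$ surface that is contained in $A$ and is orthogonal to $v_y$ at each of its points $y$;
\item[(iii)] some $p\in A$ satisfies $\int_0^ta(X_s(p))\,ds\leq-\eta t/2$ for all $t\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $A$ {\em exceptional} if there are $Y_k\to X$ with periodic sinks or sources $O_k$ such that $d(O_k,A)\to0$. Suppose $A_1,\dots,A_m$ are distinct exceptional attractors, with corresponding sequences $Y^i_k$. Choose smooth functions $\varphi_i$ with disjoint supports and $\varphi_i=1$ near $A_i$. The fields $X+\sum_i\varphi_i(Y_k^i-X)$ converge to $X$, and by Lemma \ref{trap} they eventually have at least $m$ periodic sinks or sources. So Lemma \ref{liao}(b) bounds $m$. Since $X$ has finitely many singularities, it suffices to consider an attractor $A$ that is not exceptional and contains none of them.

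Every $x\in A$ is regular and nonwandering. The orbits $O_k$ given by Lemma \ref{closing} are eventually saddles, because $A$ is not exceptional. Their dominated pairs accumulate on a dominated pair in $N_x$. This proves (i).

Let $\mu$ be an ergodic measure on $A$ and take $Y_k,O_k$ from the second part of Lemma \ref{closing}. Again the $O_k$ are eventually saddles, and by Lemma \ref{trap} they lie in arbitrarily small neighborhoods of $A$. Extend $a|_A$ and $b|_A$ continuously to $M$. Whenever points of the $O_k$ converge to $y\in A$, their dominated pairs $(v,w)$ converge to $(v_y,w_y)$ up to signs, by uniqueness. Hence $\theta_{Y_k}(v)-a$ and $\theta_{Y_k}(w)-b$ tend to zero uniformly on $O_k$, and \eqref{mean} gives
$$
\int a\,d\mu\leq-\eta,\qquad\int b\,d\mu\geq\eta .
$$
By ergodic decomposition this holds for all invariant probability measures on $A$. Any limit of time averages over longer and longer orbit segments in $A$ is such a measure. So there is $t_0$ such that
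\begin{equation}\label{uniform}
\int_0^ta(X_s(x))\,ds\leq-\tfrac34\eta t,\qquad
\int_0^tb(X_s(x))\,ds\geq\tfrac34\eta t\qquad(x\in A,\ t\geq t_0).
\end{equation}

By \eqref{rate} and \eqref{uniform}, $Q_t$ uniformly expands $v_x$ and contracts $w_x$ over $A$. Passing to the dual basis of $N_x$, we see that $P_t$ uniformly contracts $N_x\cap w_x^\perp$ and expands $N_x\cap v_x^\perp$. Lemma \ref{unstable} now gives (ii), since a point converging to an attractor in the past belongs to it.

Finally, fix $x\in A$. By \eqref{uniform} the function $t\mapsto\int_0^t\big(a(X_s(x))+\eta/2\big)\,ds$ attains its maximum on $[0,\infty)$ at some $t_1$. The point $p=X_{t_1}(x)$ satisfies (iii).
\end{proof}

Call an attractor {\em ordinary} if it satisfies (i)--(iii), and let $\Lambda$ be the closure of the union of the ordinary attractors. The next proposition is the main step.

\begin{prop}\label{away}
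The set $\Lambda$ contains no singularity.
\end{prop}

\begin{proof}
Suppose that $\sigma\in\Lambda$ is a singularity, and use normal coordinates centered at $\sigma$. Then $X(x)=Bx+o(\|x\|)$ with $B$ invertible, and $Q_t=e^{-tB^*}$ on $T_\sigma M$.

Choose ordinary attractors $A_n$ with $r_n=d(\sigma,A_n)\to0$, and let $x_n\in A_n$ be nearest to $\sigma$. We have $r_n>0$ by (i), and we may assume that $x_n/r_n$ converges to a unit vector $v$. The surface through $x_n$ given by (ii) is tangent there to the sphere of radius $r_n$, so $v_{x_n}=\pm x_n/r_n$. Hence $v$ is the first member of a dominated pair at $\sigma$. Moreover $v\perp Bv$, because $X(x_n)/r_n\to Bv$. Since $B$ is invertible, it follows that
\begin{equation}\label{noteigen}
v\mbox{ is not an eigenvector of }B^*.
\end{equation}

By Lemma \ref{linear}, $H=(T_\sigma M)^-$ is a proper $B^*$-invariant subspace that contains the first member of every dominated pair at $\sigma$. It contains $v$, so it is a plane by \eqref{noteigen}. Its unit normal $e$ then satisfies $Be=\lambda e$ with $\lambda\neq0$. All limits of $v_y$ as $y\to\sigma$ in $D$ lie in $H$. Therefore the continuous vector field
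$$
Z(y)=e-\langle e,v_y\rangle v_y,
$$
defined for $y\in D$ near $\sigma$, tends to $e$ as $y\to\sigma$.

We now slide $x_n$ along $Z$. This field is tangent to the surfaces in (ii), so by Peano's theorem it has local integral curves inside $A_n$. Since $A_n$ is compact, these can be prolonged as long as they stay near $\sigma$. Fix $L>0$ and, for large $n$, follow one from $x_n$ for time $Lr_n$, reaching a point $y_n\in A_n$. The curve stays within $O(r_n)$ of $\sigma$, so
$$
y_n/r_n\to v+Le\quad\mbox{ and }\quad X(y_n)/r_n\to Bv+L\lambda e .
$$
A subsequence of the pairs $(v_{y_n},w_{y_n})$ thus converges to a dominated pair $(v',w_L)$ at $\sigma$, both of whose members are orthogonal to $Bv+L\lambda e$. As $v'\in H$, the vector $v'$ is orthogonal to $e$, and hence to $Bv$. The same is true of $v$. The vectors $Bv$ and $e=\lambda^{-1}Be$ are independent, because $v$ and $e$ are. So $v'=\pm v$.

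We have shown that for every $L>0$ there is a dominated pair $(v,w_L)$ with $w_L\perp Bv+L\lambda e$. Letting $L\to\infty$ along a subsequence, we obtain a dominated pair $(v,w)$ with $w\perp e$. This pair lies in the invariant plane $H$. By Lemma \ref{linear}, $H^-$ is then a $B^*$-invariant line containing $v$, which contradicts \eqref{noteigen}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{away}, $\Lambda$ is a compact subset of $D$. By continuity and compactness there is $\delta>0$, smaller than the injectivity radius, with the following property. If $c:[0,r]\to M$ is a geodesic with endpoints in $\Lambda$, with $r\leq\delta$ and $c'(0)=\pm v_{c(0)}$, then
\begin{equation}\label{close}
\theta(c'(s))\leq a(c(r))+\eta/4\qquad(0\leq s\leq r).
\end{equation}

Suppose that $X$ has infinitely many attractors. By Proposition \ref{ordinary} infinitely many are ordinary. Choose in each of these a point as in (iii). Two of the chosen points, say $p\in A$ and $p'\in A'$ with $A\neq A'$, are less than $\delta$ apart. The function
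$$
r(t)=d(X_t(p),A')
$$
is Lipschitz, with $r(0)<\delta$ and $r(t)\geq d(A,A')>0$ for all $t$.

Consider a time $t$ at which $r$ is differentiable and $r(t)\leq\delta$. Let $q\in A'$ be nearest to $X_t(p)$, and let $c$ be the minimal unit speed geodesic from $q$ to $X_t(p)$. By (ii), $c'(0)=\pm v_q$. Since $A'$ is invariant, $r(t+h)\leq d(X_{t+h}(p),X_h(q))$, with equality at $h=0$. The first variation formula and \eqref{close} give
$$
r'(t)\leq\Big[\langle X(c(s)),c'(s)\rangle\Big]_{s=0}^{s=r(t)}
=\int_0^{r(t)}\theta(c'(s))\,ds\leq\big(a(X_t(p))+\eta/4\big)\,r(t).
$$
Integrating and using (iii), we get $r(t)\leq r(0)e^{-\eta t/4}$ as long as $r\leq\delta$ on $[0,t]$. Hence $r$ never reaches $\delta$, and the estimate holds for all $t\geq0$. This contradicts $r(t)\geq d(A,A')>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} N. Aoki, The set of Axiom A diffeomorphisms with no cycles, {\em Bol. Soc. Brasil. Mat.} 23 (1992), 21--65.

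\bibitem{cwyz} S. Crovisier, X. Wang, D. Yang and J. Zhang, On physical measures of multi-singular hyperbolic vector fields, arXiv:2305.03910.

\bibitem{d} C. I. Doering, Persistently transitive vector fields on three-dimensional manifolds, in {\em Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. Ser. 160 (1987), 59--89.

\bibitem{gw} S. Gan and L. Wen, Nonsingular star flows satisfy Axiom A and the no-cycle condition, {\em Invent. Math.} 164 (2006), 279--315.

\bibitem{h} S. Hayashi, Diffeomorphisms in $\mathcal F^1(M)$ satisfy Axiom A, {\em Ergodic Theory Dynam. Systems} 12 (1992), 233--253.

\bibitem{hps} M. Hirsch, C. Pugh and M. Shub, {\em Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{lgw} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow, {\em Discrete Contin. Dyn. Syst.} 13 (2005), 239--269.

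\bibitem{l1} S. Liao, A basic property of a certain class of differential systems, {\em Acta Math. Sinica} 22 (1979), 316--343.

\bibitem{l2} S. Liao, On $(\eta,d)$-contractible orbits of vector fields, {\em Systems Sci. Math. Sci.} 2 (1989), 193--227.

\bibitem{ma} R. Ma\~n\'e, An ergodic closing lemma, {\em Ann. of Math.} 116 (1982), 503--540.

\bibitem{m0} C. A. Morales, The explosion of singular-hyperbolic attractors, {\em Ergodic Theory Dynam. Systems} 24 (2004), 577--591.

\bibitem{m} C. A. Morales, Attractors and orbit-flip homoclinic orbits for star flows, {\em Proc. Amer. Math. Soc.} 141 (2013); arXiv:1110.4001.

\bibitem{mp} C. A. Morales and M. J. Pacifico, A dichotomy for three-dimensional vector fields, {\em Ergodic Theory Dynam. Systems} 23 (2003), 1575--1600.

\bibitem{pyy} M. J. Pacifico, F. Yang and J. Yang, An entropy dichotomy for singular star flows, arXiv:2101.09480.

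\bibitem{pa} J. Palis, A global view of dynamics and a conjecture on the denseness of finitude of attractors, {\em Ast\'erisque} 261 (2000), 335--347.

\bibitem{pl} V. A. Pliss, A hypothesis due to Smale, {\em Differential Equations} 8 (1972), 203--214.

\bibitem{p} C. Pugh, An improved closing lemma and a general density theorem, {\em Amer. J. Math.} 89 (1967), 1010--1021.

\bibitem{sgw} Y. Shi, S. Gan and L. Wen, On the singular-hyperbolicity of star flows, {\em J. Mod. Dyn.} 8 (2014), 191--219; arXiv:1310.8118.

\bibitem{w} L. Wen, On the $C^1$ stability conjecture for flows, {\em J. Differential Equations} 129 (1996), 334--357.

\end{thebibliography}

\end{document}
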